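\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gnf}{\mathrm{GNF}}
\newcommand{\gnfp}{\mathrm{GNFP}}
\newcommand{\Ck}{\mathrm{C}^k_{\infty\omega}}
\newcommand{\lfp}{\mathbf{lfp}}
\newcommand{\ap}[1]{#1^{(k)}}
\newcommand{\Ans}{\mathrm{Ans}}
\newcommand{\twoexp}{\textsc{2-ExpTime}}

\title{Variable Minimization within Guarded Negation Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to compute the number of variables needed to express a query of the guarded negation fragment or of guarded negation fixpoint logic. If such a query can be written with $k$ variables in first-order logic, or even in infinitary logic with counting, then an explicit rewriting expresses it with $k$ variables and guarded negation alone. This holds over finite structures and over all structures, for every $k\ge2$ that bounds the arities and the number of free variables. The associated decision problem is $\twoexp$-complete. The proof iterates the Cai--F\"urer--Immerman construction to obtain a finite substitute for the unravelling of tree-width $k-1$.
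\end{abstract}

\section{Introduction}

The number of variables is one of the basic resources of a logical query. It bounds the arity of the intermediate relations needed to evaluate the query~\cite{Var95}. In the presence of counting quantifiers, it also determines the dimension of the Weisfeiler--Leman algorithm that suffices to answer the query~\cite{CFI92}.

It is therefore natural to ask whether a given query can be rewritten with $k$ variables. For first-order logic this \emph{variable minimization problem} is undecidable, even for formulas without negation~\cite{BC14}. It is decidable for conjunctive queries, where the answer is given by the tree-width of the core~\cite{DKV02}, and for existential positive queries~\cite{BC14}. For the latter, Bova and Chen also proved that no variable is saved by allowing the rewriting to use all of first-order logic~\cite{BC19}. These positive results allow neither negation nor recursion.

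The guarded negation fragment ($\gnf$) and its fixpoint extension ($\gnfp$)~\cite{BtCS15} add both features while keeping equivalence decidable. They contain all existential positive queries and all sentences of the guarded fragment, and $\gnfp$ contains monadic Datalog and the modal $\mu$-calculus. Two questions arise. Can we decide whether a query in these logics is expressible with $k$ variables? And can variables be saved by using unguarded negation, counting, or infinitary connectives? To our knowledge, neither question had been answered, even for $\gnf$ and $k=2$.

We answer both, for every $k\ge 2$ that is at least the maximal arity and the number of free variables. Our first main theorem associates with each query $\phi$ a $k$-variable query $\ap\phi$ in the same logic. It shows that $\phi$ is equivalent to $\ap\phi$ as soon as $\phi$ is invariant under the equivalence of $k$-variable counting logic. So the stronger logics save nothing, and there is a single candidate to test. Our second main theorem shows that the test is $\twoexp$-complete, so it is no harder than satisfiability. We derive corresponding results for monadic and frontier-guarded Datalog, for queries under constraints, and for the Weisfeiler--Leman dimension of graph queries.

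The difficulty lies in proving that a query \emph{cannot} be expressed with $k$ variables. For a conjunctive query one builds two indistinguishable structures from its core. With negation and recursion there is no core to start from: a subquery of large tree-width may be harmless because of the formula around it, and the truth of a subquery depends on the truth of others throughout the structure. The usual tool for guarded logics would be to unravel a structure into one of tree-width $k-1$. But the unravelling is infinite, and $k$-variable logic can in general distinguish it from the original.

We replace unravelling by two alternating steps. The first covers a structure in a way that no $\gnfp$ sentence can detect. The second twists the cover in a way that $k$-variable counting logic cannot detect. A twist destroys the existing patterns of large tree-width, but it may create new ones. We show that after a number of rounds depending only on the query, every small pattern projects, at some round, onto a pattern of tree-width less than $k$. This is enough for the query to behave as it would on the unravelling.

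\subsection*{Related work}

The closest result is that of Bova and Chen~\cite{BC19}, which we extend from existential positive queries to $\gnf$ and $\gnfp$, and from first-order rewritings to rewritings with counting. Chen, Mogavero and Thompson~\cite{CMT26} treat self-join-free quantified conjunctive queries, a class incomparable with ours. G\"obel, Goldberg and Roth~\cite{GGR24} determine the Weisfeiler--Leman dimension of \emph{counting} the answers to a conjunctive query.

A single twist is the construction of Cai, F\"urer and Immerman~\cite{CFI92}. Its analysis through tree-width is due to Dawar and Richerby~\cite{DR07}, and Atserias, Bulatov and Dalmau~\cite{ABD07} applied such a construction to cores. What is new here is to twist all minimal obstructions at once, in a way that respects guarded negation and fixpoints, and to iterate. The resulting structures play the role for tree-width that locally acyclic covers~\cite{Ott12,BGO14} play for the guarded fragment.

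Approximating a query by its images of small tree-width is a standard device for conjunctive queries~\cite{BLR14} and path queries~\cite{FM23}. Benedikt, Bourhis and Vanden Boom~\cite{BBV19} decide definability in fragments of $\gnfp$ by testing equivalence with a canonical candidate, and our decision procedure has the same form. Their fragments bound the \emph{total} number of variables in a conjunctive subquery, which is more restrictive than the measure used here. For instance, the existence of a closed walk of length $n$ can be expressed with three variables, but lies outside each of those fragments once $n$ is large.

\subsection*{Organization}

Section~\ref{sec:prelims} reviews the logics and games. Section~\ref{sec:approx} defines the approximation, states the characterization, and reduces it to a statement about structures. Section~\ref{sec:lifts} constructs the covers and their twists, and Section~\ref{sec:tower} iterates them. Section~\ref{sec:complexity} determines the complexity. Section~\ref{sec:apps} gives applications, and Section~\ref{sec:conc} concludes.

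\section{Preliminaries}\label{sec:prelims}

Signatures are finite and relational. Structures are non-empty and may be infinite. The \emph{Gaifman graph} $G(\fA)$ joins two distinct elements of $\fA$ if they occur in a common fact. A tuple is a \emph{clique} of a graph if any two of its entries are equal or adjacent. A clique of $\fA$ is a clique of $G(\fA)$. We write $G[S]$ for the subgraph induced on $S$.

A finite graph has tree-width less than $k$ if it has a tree decomposition with bags of size at most $k$. In any tree decomposition, every clique is contained in some bag. We also use the following consequence of the duality between tree-width and havens.

\begin{thm}[\cite{ST93}]\label{thm:haven}
Let $\Gamma$ be a finite graph of tree-width at least $k$. There is a map $\eta$ assigning to each set $S$ of at most $k$ vertices a connected component $\eta(S)$ of $\Gamma-S$, such that $S\subseteq S'$ implies $\eta(S')\subseteq\eta(S)$.
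\end{thm}

\subsection{Guarded negation logics}

An \emph{atom} is a formula $R\bar x$ with $R$ in the signature, an equality, $\top$, or $\bot$. The logic $\gnf$ is given by the grammar
\[
\phi ::= \alpha \mid \phi\wedge\phi \mid \phi\vee\phi \mid \exists x\,\phi \mid \alpha\wedge\neg\phi,
\]
where $\alpha$ is an atom, and in the last case $\alpha$ contains all free variables of $\phi$. In particular, sentences may be negated freely.

The logic $\gnfp$ adds formulas $X\bar z$, for fixpoint variables $X$, and least fixpoints
\[
[\lfp_{X,\bar x}.\ \chi(\bar x)\wedge\phi](\bar z).
\]
Here $X$ occurs only positively in $\phi$, and the free first-order variables of $\phi$ are among the distinct variables $\bar x$. The guard $\chi(\bar x)$ is a disjunction of formulas $\exists\bar y\,\alpha$, where each atom $\alpha$ contains all of $\bar x$. The fixpoint is the union of its transfinite sequence of \emph{stages}, starting from the empty relation. A \emph{query} is a formula without free fixpoint variables.

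\begin{thm}[\cite{BtCS15}, using \cite{BB12}]\label{thm:sat}
Satisfiability and finite satisfiability are $\twoexp$-complete for sentences of $\gnf$ and of $\gnfp$. Every satisfiable $\gnf$ sentence has a finite model.
\end{thm}

The \emph{width} of a formula is the largest number of free first-order variables in any of its subformulas. A formula of width at most $k$ can be written with $k$ variables by renaming, and we use width as our measure.

\emph{Throughout the paper, $k\ge2$ is at least the arity of every relation symbol and at least the number of free variables of the query under consideration.}

\subsection{Counting logic and the bijective game}

The logic $\Ck$ has $k$ variables, negation, infinite conjunctions, and the counting quantifiers $\exists^{\ge n}$. It contains $k$-variable first-order logic.

A position of the \emph{bijective $k$-pebble game}~\cite{Hel96} on $\fA$ and $\fB$ is a pair $(\bar a,\bar b)$ of tuples of the same length, at most $k$. In each round, Spoiler deletes some coordinates, leaving fewer than $k$. Duplicator then chooses a bijection $f\colon A\to B$, and Spoiler appends a pair $(a,f(a))$. Duplicator wins if she can always move and every position is a partial isomorphism. We write $(\fA,\bar a)\equiv_k(\fB,\bar b)$ if she has a winning strategy from $(\bar a,\bar b)$. A query is \emph{$\equiv_k$-invariant} over a class $\cK$ if it has the same truth value on any two such equivalent pairs with $\fA,\fB\in\cK$.

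\begin{prop}[see \cite{Hel96,Ott97}]\label{prop:game}
Formulas of $\Ck$ and $\gnfp$ formulas of width at most $k$ are $\equiv_k$-invariant over all structures. Over finite structures, every $\equiv_k$-invariant query is definable in $\Ck$.
\end{prop}

Here free fixpoint variables are treated as relation symbols. For $\gnfp$ the first statement follows by the usual induction, which shows that every stage of every fixpoint is invariant.

\subsection{Normal form}

We define \emph{blocks} and \emph{items} by mutual induction. A block is a formula
\[
\beta(\bar x)=\exists\bar y\ P(\gamma_1,\dots,\gamma_\ell),
\]
where $P$ is built from $\wedge$ and $\vee$, and the $\gamma_j$ are items with free variables among $\bar x\bar y$. The tuple $\bar x$ consists of at most $k$ distinct variables. We call it the \emph{interface} and regard it as part of the block. A set $J\subseteq\{1,\dots,\ell\}$ \emph{satisfies} $P$ if $P$ becomes true when exactly the items indexed by $J$ are made true. The block is \emph{guarding} if $\bar x$ is empty, or if every such $J$ includes an atom containing all of $\bar x$. An item is one of the following:
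\begin{itemize}
\item an atom, or a formula $X\bar z$;
\item $\alpha\wedge\neg\beta(\bar x)$, where $\bar x$ lists the variables of the atom $\alpha$;
\item $[\lfp_{X,\bar x}.\ \beta(\bar x)](\bar z)$, where $\beta$ is guarding and positive in $X$.
\end{itemize}
Every query can be turned into an equivalent block in polynomial time, by renaming bound variables apart and pulling existential quantifiers out of conjunctions and disjunctions. Conversely, a guarding block implies a guard $\chi(\bar x)$ of width at most $k$, built from its own atoms. Conjoining this guard returns a fixpoint item to the official syntax. Each item has at most $k$ free variables.

A \emph{valuation} on $\fA$ assigns a set of cliques of $\fA$ to each free fixpoint variable. Every stage of a fixpoint item is such a set. Hence, under a valuation:
\begin{equation}\label{eq:clique}
\text{whenever an item is true, the values of its free variables form a clique.}
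\end{equation}
A \emph{match} of $\beta$ at $\bar a$ is a pair $(J,h)$ in which $J$ satisfies $P$, and $h$ is an assignment to $\bar x\bar y$ that sends $\bar x$ to $\bar a$ and makes $\gamma_j$ true for all $j\in J$. Thus $\beta(\bar a)$ holds iff there is a match at $\bar a$.

\section{Definability via approximation and equivalence}\label{sec:approx}

\subsection{The approximation}

Consider a block $\beta(\bar x)=\exists\bar y\,P(\gamma_1,\dots,\gamma_\ell)$, a set $J$ satisfying $P$, and an equivalence relation $\epsilon$ on the variables $\bar x\bar y$. Let $G_{J,\epsilon}$ be the graph on the $\epsilon$-classes in which two distinct classes are adjacent if both meet $\bar x$, or if both contain a free variable of the same $\gamma_j$ with $j\in J$. We call $(J,\epsilon)$ \emph{narrow} if $G_{J,\epsilon}$ has tree-width less than $k$.

The \emph{approximation} $\ap\theta$ of a block or item $\theta$ is defined inductively. It leaves atoms and formulas $X\bar z$ unchanged, and it commutes with guarded negation and with $\lfp$. For a block we put
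\[
\ap\beta(\bar x):=\exists\bar y\bigvee_{(J,\epsilon)\text{ narrow}}\Big(\bigwedge_{j\in J}\ap{\gamma_j}\ \wedge\bigwedge_{(u,v)\in\epsilon}u=v\Big).
\]
This is again a block, and it is guarding if $\beta$ is. Since approximation is applied under negations too, $\ap\phi$ need not imply $\phi$ or be implied by it. For a query $\phi$, we write $\ap\phi$ for the approximation of its normal form.

\begin{exa}
Let $k=2$, let $\tau=\exists xyz\,(Exy\wedge Eyz\wedge Ezx)$, and let $\psi=\neg\exists xy\,(Exy\wedge\neg Exx)$. A narrow pair for $\tau$ must identify two variables, so $\tau^{(2)}$ is equivalent to $\exists x\,Exx$ and not to $\tau$. On the other hand, $\psi\wedge\tau$ is equivalent to its approximation, because under $\psi$ any edge yields a loop. So the number of variables needed is not determined by the cores of the conjunctive subqueries.
\end{exa}

\begin{lem}\label{lem:width}
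For every block or item $\theta$, the formula $\ap\theta$ is equivalent to a $\gnfp$ formula of width at most $k$. This formula is computable in exponential time, and it is in $\gnf$ if $\theta$ has no fixpoints or fixpoint variables.
\end{lem}

\begin{proof}
We use induction on $\theta$. The only case that needs an argument is a block, where we treat each narrow pair $(J,\epsilon)$ separately.

Choose a representative of each $\epsilon$-class, taking a variable of $\bar x$ when possible. Substitute the representatives into the formulas obtained inductively for the $\ap{\gamma_j}$, $j\in J$, avoiding capture. This does not increase their width. Take a tree decomposition of $G_{J,\epsilon}$ with bags $B_t$ of size at most $k$, rooted at a bag that contains the classes meeting $\bar x$. Assign each $j\in J$ to a node whose bag contains the classes of its free variables. For each node $t$, let $\theta_t$ be the conjunction of the items assigned to $t$ and of the formulas $\exists(B_{t'}\setminus B_t)\,\theta_{t'}$ for the children $t'$ of $t$.

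At the root, quantify the remaining variables outside $\bar x$, and conjoin the equalities that $\epsilon$ imposes on $\bar x$. The result has width at most $k$ and is equivalent to the disjunct for $(J,\epsilon)$.

A block has exponentially many pairs $(J,\epsilon)$. So each level of nesting multiplies the size by a factor $2^{p(|\theta|)}$, for a fixed polynomial $p$, and there are at most $|\theta|$ levels.
\end{proof}

The next lemma gives the condition under which we will establish $\ap\beta$.

\begin{lem}\label{lem:narrow}
Fix a structure $\fA$ with a valuation, and a block $\beta$ as above. Suppose that $J$ satisfies $P$, that $h$ makes $\ap{\gamma_j}$ true for all $j\in J$, and that $h(\bar x)$ is a clique. If the subgraph of $G(\fA)$ induced on the image of $h$ has tree-width less than $k$, then $\ap\beta$ holds at $h(\bar x)$.
\end{lem}

\begin{proof}
Let $\epsilon$ be the kernel of $h$. By~\eqref{eq:clique} and the assumption on $h(\bar x)$, the graph $G_{J,\epsilon}$ is isomorphic to a subgraph of that induced subgraph. So $(J,\epsilon)$ is narrow, and $h$ satisfies its disjunct.
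\end{proof}

\subsection{The characterization}

\begin{thm}\label{thm:main}
Let $\phi(\bar x)$ be a $\gnfp$ query, and let $\cK$ be the class of all structures or the class of finite structures. The following are equivalent over $\cK$:
\begin{enumerate}
\item $\phi$ is equivalent to a $\gnfp$ query of width at most $k$;
\item $\phi$ is $\equiv_k$-invariant;
\item $\phi$ is equivalent to $\ap\phi$.
\end{enumerate}
In particular, these conditions hold whenever $\phi$ is equivalent over $\cK$ to a formula of $\Ck$.

If $\phi$ is in $\gnf$, then the conditions do not depend on the choice of $\cK$. They hold iff $\phi$ is equivalent to a $k$-variable first-order formula, and iff it is equivalent to a $\gnf$ query of width at most $k$.
\end{thm}

The theorem rests on the following construction, which is the subject of Sections~\ref{sec:lifts} and~\ref{sec:tower}.

\begin{prop}\label{prop:chain}
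Let $\phi$ be a $\gnfp$ sentence and $\fA$ a structure. There are structures
\[
\fA=\fA_0,\ \fA_0',\ \fA_1,\ \fA_1',\ \dots,\ \fA_n,
\]
all finite if $\fA$ is finite, such that:
\begin{enumerate}
\item $\fA_i$ and $\fA_i'$ satisfy the same $\gnfp$ sentences, for $i<n$;
\item $\fA_i'\equiv_k\fA_{i+1}$, for $i<n$;
\item $\fA_n\models\phi$ iff $\fA\models\ap\phi$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:width} shows that (3) implies (1), and Proposition~\ref{prop:game} shows that (1) implies (2). Assume (2).

Suppose first that $\phi$ is a sentence, and let $\fA\in\cK$. The structures of Proposition~\ref{prop:chain} lie in $\cK$, and consecutive ones agree on $\phi$. Hence $\fA\models\phi$ iff $\fA_n\models\phi$ iff $\fA\models\ap\phi$.

Now let $\phi(\bar x)=\exists\bar y\,P$ have free variables. Take a fresh relation symbol $\Ans$ of arity $|\bar x|\le k$, and put
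\[
\phi^\circ:=\exists\bar x\bar y\,(\Ans\,\bar x\wedge P).
\]
This sentence is $\equiv_k$-invariant: Spoiler can pebble a witness for $\bar x$ in either structure, and the invariance of $\phi$ applies to Duplicator's response. So $\phi^\circ$ is equivalent to its approximation. The atom $\Ans\,\bar x$ contributes the same edges to each graph $G_{J,\epsilon}$ as the interface of $\phi$ does. Hence $\ap{(\phi^\circ)}$ is equivalent to $\exists\bar x\,(\Ans\,\bar x\wedge\ap\phi)$. Interpreting $\Ans$ by a single tuple gives (3).

The last argument also shows that (3) holds iff $\phi^\circ$ and $\ap{(\phi^\circ)}$ are equivalent over $\cK$. For $\phi\in\gnf$, the negation of this equivalence is a $\gnf$ sentence, so the finite model property makes (3) independent of $\cK$. The remaining claims follow from Lemma~\ref{lem:width} and Proposition~\ref{prop:game}.
\end{proof}

\section{Split and twisted lifts}\label{sec:lifts}

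We now construct one round of the chain. We first identify a kind of cover that preserves all of $\gnfp$, and then build a particular one that can be twisted.

\subsection{Lifts and sections}

A \emph{lift} of $\fA$ consists of a graph $H$ on a set $B$ and a graph homomorphism $\pi\colon H\to G(\fA)$. Cliques of $H$ are called \emph{aligned} tuples. Since $G(\fA)$ has no loops, $\pi$ is injective on the entries of an aligned tuple. For a set $S$ of cliques of $\fA$, let
\[
S^\pi:=\{\bar b:\ \bar b\text{ is aligned and }\pi\bar b\in S\}.
\]
We make $B$ into a structure $\fB$ by putting $R^\fB:=(R^\fA)^\pi$, and we lift a valuation $V$ to $V^\pi$ in the same way. Every edge of $G(\fB)$ is an edge of $H$. Consequently, an item can be true in $(\fB,V^\pi)$ only at an aligned tuple.

A \emph{section} is a graph homomorphism $s\colon G(\fA)\to H$ such that $\pi\circ s$ is the identity. The lift is \emph{split} if for every aligned tuple $\bar b$, including the empty one, there is a section $s$ with $s(\pi\bar b)=\bar b$. For example, a disjoint union of copies of $\fA$ is a split lift.

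\begin{lem}\label{lem:split}
Let $\fB$ be a split lift of $\fA$, let $V$ be a valuation on $\fA$, and let $\theta$ be a block or an item. For every aligned tuple $\bar b$,
\[
\fB,V^\pi\models\theta(\bar b)\quad\text{iff}\quad\fA,V\models\theta(\pi\bar b).
\]
\end{lem}

\begin{proof}
We use induction on $\theta$. For relational atoms and for $X\bar z$, the claim is the definition of $S^\pi$. For equalities it follows from injectivity on aligned tuples. The case of guarded negation is immediate.

Let $\theta$ be a block. If $(J,h)$ is a match at $\bar b$, then each item in $J$ is true at an aligned tuple. By induction, $(J,\pi\circ h)$ is a match at $\pi\bar b$. Conversely, let $(J,h)$ be a match at $\pi\bar b$, and choose a section $s$ through $\bar b$. Each item in $J$ is true at a clique of $\fA$, which $s$ maps to an aligned tuple. By induction, $(J,s\circ h)$ is a match at $\bar b$.

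Let $\theta$ be a fixpoint with body $\beta$. We claim that each stage in $\fB$ is the lift of the same stage in $\fA$. At a successor stage, only aligned tuples can satisfy the guarding block $\beta$, and for these we apply the inductive hypothesis with the previous stage as the value of the fixpoint variable. At limit stages we use the fact that lifting commutes with unions.
\end{proof}

\subsection{Two lifts}

Call a finite set $\Gamma\subseteq A$ \emph{critical} if $G(\fA)[\Gamma]$ has tree-width at least $k$, while every proper subset of $\Gamma$ induces a graph of tree-width less than $k$. We identify $\Gamma$ with its induced graph. For $k=2$, the critical sets are the induced cycles.

\begin{lem}\label{lem:critical}
If $\Gamma$ is critical and $K$ is a clique of $\fA$, then $\Gamma\setminus K$ is empty or connected.
\end{lem}

\begin{proof}
Otherwise $\Gamma\setminus K$ splits into non-empty sets $U_1,U_2$ with no edge between them. Each $U_i\cup(K\cap\Gamma)$ is a proper subset of $\Gamma$, so it has a tree decomposition with bags of size at most $k$. In each decomposition some bag contains the clique $K\cap\Gamma$. Joining these two bags gives a decomposition of $\Gamma$, a contradiction.
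\end{proof}

In particular $\Gamma$ is connected. It has more than $k$ vertices, so for each $a\in\Gamma$ the set $E_\Gamma(a)$ of edges of $\Gamma$ at $a$ is non-empty.

For a function $g$ from the edges of $\Gamma$ to $\mathbb Z_2$, put $\partial g(a):=\sum_{e\in E_\Gamma(a)}g(e)$. We use two elementary facts. First, $\sum_{a\in\Gamma}\partial g(a)=0$. Second, adding to $g$ the indicator function of a path from $u$ to $v$ adds $\mathbf 1_u+\mathbf 1_v$ to $\partial g$.

Fix a vertex $o_\Gamma$ in each critical set $\Gamma$. For $t\in\{0,1\}$ we define a lift $\fB_t=\fB_t(\fA)$ as follows.
\begin{itemize}
\item Its elements are the pairs $(a,f)$, where $a\in A$ and $f$ assigns to each critical $\Gamma\ni a$ a function $f_\Gamma\colon E_\Gamma(a)\to\mathbb Z_2$. We require
\[
\sum_{e\in E_\Gamma(a)}f_\Gamma(e)=\begin{cases}t&\text{if }a=o_\Gamma,\\0&\text{otherwise.}\end{cases}
\]
\item The projection is $\pi(a,f):=a$.
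\item Elements $(a,f)$ and $(a',f')$ are adjacent in $H$ if $aa'$ is an edge of $G(\fA)$ and $f_\Gamma(aa')=f'_\Gamma(aa')$ for every critical $\Gamma$ containing both $a$ and $a'$.
\end{itemize}
All fibres $\pi^{-1}(a)$ are non-empty, and both lifts are finite if $\fA$ is.

\begin{lem}\label{lem:B0}
The lift $\fB_0$ is split.
\end{lem}

\begin{proof}
Let $\bar b$ be aligned and let $K$ be the set of entries of $\pi\bar b$. For each $a\in K$, the tuple $\bar b$ has exactly one element $(a,f^a)$ above $a$.

Fix a critical $\Gamma$. Define $g_\Gamma(e):=f^a_\Gamma(e)$ if the edge $e$ has an endpoint $a\in K$, and $g_\Gamma(e):=0$ otherwise. Alignment makes this well defined. The function $\partial g_\Gamma$ vanishes on $K\cap\Gamma$, so its support is a subset of $\Gamma\setminus K$ of even size. Pair up the vertices of the support. By Lemma~\ref{lem:critical}, each pair is joined by a path inside $\Gamma\setminus K$. After adding these paths to $g_\Gamma$ we have $\partial g_\Gamma=0$, and no edge meeting $K$ has changed.

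The map $a\mapsto\big(a,(g_\Gamma|_{E_\Gamma(a)})_{\Gamma\ni a}\big)$ is now a section through $\bar b$.
\end{proof}

The next lemma is the standard game argument~\cite{CFI92,DR07}, carried out for all critical sets simultaneously.

\begin{lem}\label{lem:equiv}
Let $V$ be a valuation on $\fA$. For every tuple $\bar b$ of $\fB_1$ of length at most $k$, there is a tuple $\bar b'$ of $\fB_0$ such that $\pi\bar b'=\pi\bar b$, the tuple $\bar b'$ is aligned iff $\bar b$ is, and
\[
(\fB_1,V^\pi,\bar b)\equiv_k(\fB_0,V^\pi,\bar b').
\]
In particular, $\fB_1\equiv_k\fB_0$.
\end{lem}

\begin{proof}
For each critical $\Gamma$ choose a map $\eta_\Gamma$ as in Theorem~\ref{thm:haven}. For $S\subseteq A$ with $|S|\le k$, write $\eta_\Gamma(S)$ for $\eta_\Gamma(S\cap\Gamma)$. A \emph{shift for $S$} is a family $\xi$ of functions $\xi_\Gamma$, from the edges of $\Gamma$ to $\mathbb Z_2$, such that
\[
\partial\xi_\Gamma=\mathbf 1_{o_\Gamma}+\mathbf 1_{u_\Gamma}\quad\text{for some }u_\Gamma\in\eta_\Gamma(S).
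\]
Shifts exist because each $\Gamma$ is connected. For $a\in S$, define
\[
\xi\cdot(a,f):=\big(a,(f_\Gamma+\xi_\Gamma|_{E_\Gamma(a)})_{\Gamma\ni a}\big).
\]
Since $u_\Gamma\notin S$, this is a bijection from the fibre over $a$ in $\fB_1$ to the fibre over $a$ in $\fB_0$. The two endpoints of an edge receive the same correction on that edge. So, on elements above $S$, the map preserves and reflects adjacency in $H$. It also preserves projections, and is therefore a partial isomorphism for all lifted relations.

Duplicator maintains positions of the form $(\bar b,\xi\cdot\bar b)$, where $\xi$ is a shift for the set $S$ of entries of $\pi\bar b$. When Spoiler deletes coordinates, $S$ shrinks to a set $S'$ with $|S'|<k$. The family $\xi$ is still a shift for $S'$, because $\eta_\Gamma(S)\subseteq\eta_\Gamma(S')$.

For each $a\in A$ and each $\Gamma$, choose a vertex in $\eta_\Gamma(S'\cup\{a\})\subseteq\eta_\Gamma(S')$, and a path to it from $u_\Gamma$ inside $\eta_\Gamma(S')$. Adding these paths to $\xi$ gives a shift $\xi^a$ for $S'\cup\{a\}$. It agrees with $\xi$ on every edge meeting $S'$. Duplicator plays the bijection that acts as $\xi^a$ on the fibre over $a$. Whichever element Spoiler chooses, the new position has the required form.
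\end{proof}

\begin{cor}\label{cor:B1}
Let $\theta$ be a block or item that is equivalent to a $\gnfp$ formula of width at most $k$. For every valuation $V$ on $\fA$ and every aligned tuple $\bar b$ of $\fB_1$,
\[
\fB_1,V^\pi\models\theta(\bar b)\quad\text{iff}\quad\fA,V\models\theta(\pi\bar b).
\]
Moreover, the aligned tuples of $\fB_1$ are exactly its cliques.
\end{cor}

\begin{proof}
Pass from $\bar b$ to an aligned tuple of $\fB_0$ by Lemma~\ref{lem:equiv} and Proposition~\ref{prop:game}. Then apply Lemmas~\ref{lem:split} and~\ref{lem:B0}.

For the second claim, we already know that cliques are aligned. Suppose that $b,b'$ are adjacent in $H$. Their projections occur in a common fact of $\fA$, so they satisfy a block $\exists\bar y\,R\bar z$ in which both interface variables occur in $\bar z$. This block has width at most $k$. By the first claim, $b$ and $b'$ occur in a common fact of $\fB_1$.
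\end{proof}

Although $\fB_1$ behaves like $\fA$ for formulas of width $k$, no pattern of large tree-width lifts to it intact.

\begin{lem}\label{lem:kill}
Let $T$ be a finite set of elements of $\fB_1$. If $\pi$ restricts to an isomorphism from $G(\fB_1)[T]$ onto $G(\fA)[\pi T]$, then this graph has tree-width less than $k$.
\end{lem}

\begin{proof}
Otherwise $\pi T$ contains a critical set $\Gamma$. For $a\in\Gamma$, let $(a,f^a)$ be the element of $T$ above $a$. Whenever $aa'$ is an edge of $\Gamma$, the corresponding elements are adjacent, so $f^a_\Gamma(aa')=f^{a'}_\Gamma(aa')$. The functions $f^a_\Gamma$ therefore combine into one function $g$ on the edges of $\Gamma$, with $\partial g=\mathbf 1_{o_\Gamma}$. This contradicts $\sum_a\partial g(a)=0$.
\end{proof}

\section{Iterating the construction}\label{sec:tower}

One twist is not enough. For $k=2$ it turns a triangle into a hexagon, which a query may still detect. We therefore repeat it.

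Let $\phi$ be a sentence in normal form. Let $m\ge1$ bound the number of variables, interface and quantified together, of each block occurring in $\phi$, and put $n:=m^3$. Define
\[
\fA_0:=\fA,\qquad \fA_i':=\fB_0(\fA_i),\qquad \fA_{i+1}:=\fB_1(\fA_i).
\]
Parts (1) and (2) of Proposition~\ref{prop:chain} follow from Lemmas~\ref{lem:split}, \ref{lem:B0} and~\ref{lem:equiv}. It remains to prove part (3).

For a tuple $\bar c$, a set $T$, or an assignment $h$ in $\fA_n$, we write $\bar c_i$, $T_i$, or $h_i$ for its projection to $\fA_i$. Projections send cliques to cliques. For a valuation $V$ on $\fA$, let $V_i$ be its iterated lift to $\fA_i$. By Corollary~\ref{cor:B1}, $V_i(X)$ consists of the cliques of $\fA_i$ that project into $V(X)$. In particular, $V_i$ is a valuation.

\begin{lem}\label{lem:level}
For every set $T$ of at most $m$ elements of $\fA_n$, there is an $i\le n$ such that $G(\fA_i)[T_i]$ has tree-width less than $k$.
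\end{lem}

\begin{proof}
We may assume that $T$ is non-empty. Let $e_i$ be the number of edges of $G(\fA_i)[T_i]$, and put $p_i:=m^2|T_i|-e_i$. Since $0\le e_i<m^2$, we have $0<p_i\le m^3$.

Suppose that $i<n$ and that $G(\fA_i)[T_i]$ has tree-width at least $k$. The projection from $T_{i+1}$ to $T_i$ is a surjective graph homomorphism, and by Lemma~\ref{lem:kill} it is not an isomorphism. So either $|T_{i+1}|>|T_i|$, or the sizes are equal and $e_{i+1}<e_i$. In both cases $p_{i+1}>p_i$. This cannot happen for all $n=m^3$ values of $i<n$.
\end{proof}

The level $i$ depends on $T$. This does no harm, because approximations have the same truth value at every level.

\begin{lem}\label{lem:tower}
Let $\theta$ be a block or item occurring in $\phi$, and let $V$ be a valuation on $\fA$. For every clique $\bar c$ of $\fA_n$,
\[
\fA_n,V_n\models\theta(\bar c)\quad\text{iff}\quad\fA,V\models\ap\theta(\bar c_0).
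\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:width} and repeated use of Corollary~\ref{cor:B1}, for every $\theta$, every clique $\bar c$ of $\fA_n$, and every $i\le n$,
\begin{equation}\label{eq:levels}
\fA_i,V_i\models\ap\theta(\bar c_i)\quad\text{iff}\quad\fA,V\models\ap\theta(\bar c_0).
\end{equation}
We prove the lemma by induction on $\theta$, for all $V$ simultaneously. For atoms and formulas $X\bar z$ it is an instance of~\eqref{eq:levels}. The case of guarded negation is immediate.

\paragraph{Blocks.} Let $\theta=\beta(\bar x)$, with items $\gamma_j$. Suppose that $(J,h)$ is a match of $\beta$ at $\bar c$ in $\fA_n$. By~\eqref{eq:clique}, each $\gamma_j$ with $j\in J$ is true at a clique. By induction, $h_0$ makes $\ap{\gamma_j}$ true in $\fA$. Apply Lemma~\ref{lem:level} to the image of $h$ to obtain a level $i$. By~\eqref{eq:levels}, $h_i$ makes each of these $\ap{\gamma_j}$ true in $\fA_i$. Since $\bar c_i$ is a clique, Lemma~\ref{lem:narrow} gives $\fA_i,V_i\models\ap\beta(\bar c_i)$. Another use of~\eqref{eq:levels} gives $\fA,V\models\ap\beta(\bar c_0)$.

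Conversely, suppose that $\fA,V\models\ap\beta(\bar c_0)$. By~\eqref{eq:levels}, $\ap\beta(\bar c)$ holds in $\fA_n$. So there are a set $J$ satisfying $P$ and an assignment $h$ in $\fA_n$, with $h(\bar x)=\bar c$, that makes $\ap{\gamma_j}$ true for all $j\in J$. These items are true at cliques. By~\eqref{eq:levels}, $h_0$ makes them true in $\fA$. By induction, $h$ makes each $\gamma_j$ with $j\in J$ true in $\fA_n$. Thus $(J,h)$ is a match of $\beta$ at $\bar c$.

\paragraph{Fixpoints.} Let $\theta$ be a fixpoint with body $\beta$. We claim that each stage of $\beta$ in $\fA_n$ is the iterated lift of the same stage of $\ap\beta$ in $\fA$. At a successor stage, only cliques can satisfy the guarding block $\beta$. For cliques we apply the inductive hypothesis to $\beta$, extending $V$ by the previous stage in $\fA$. Limit stages are unions. The claim follows by transfinite induction, and it gives the lemma for $\theta$.
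\end{proof}

Taking $\theta=\phi$ and the empty tuple yields part (3). This completes the proofs of Proposition~\ref{prop:chain} and Theorem~\ref{thm:main}.

\section{The complexity of definability}\label{sec:complexity}

Theorem~\ref{thm:main} reduces definability to an equivalence test. Since $\ap\phi$ can be exponentially larger than $\phi$, running that test directly would take triply exponential time. One exponential can be avoided.

\begin{thm}\label{thm:complexity}
Given a query $\phi$ and a number $k$, it is $\twoexp$-complete to decide whether the conditions of Theorem~\ref{thm:main} hold. This is so for input in $\gnf$ and for input in $\gnfp$, both over finite structures and over all structures.
\end{thm}

\begin{proof}
\emph{Upper bound.} By passing to $\phi^\circ$, we may assume that $\phi$ is a sentence. Let $T$ and $F$ be fresh unary symbols, and let $\pi_{T,F}$ be a $\gnf$ sentence saying that they partition the domain into two non-empty sets. We construct in polynomial time a sentence $\phi^\dagger$ that is equivalent to $\ap\phi$ on models of $\pi_{T,F}$.

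The translation fixes atoms and formulas $X\bar z$, and commutes with guarded negation and fixpoints, whose guards we keep. Consider a block $\beta(\bar x)=\exists\bar y\,P(\gamma_1,\dots,\gamma_\ell)$ with variables $u_1,\dots,u_m$. Encode a pair $(J,\epsilon)$ by propositional variables $s_j$, meaning $j\in J$, and $e_{pq}$, meaning $(u_p,u_q)\in\epsilon$.

Whether an assignment to these variables encodes a narrow pair is in NP, uniformly in $\beta$ and $k$, since one can guess a tree decomposition. By the Cook--Levin construction we can compute in polynomial time a CNF formula $\Theta$, with auxiliary variables, whose satisfying assignments project exactly onto the codes of narrow pairs. Regard all the variables $\bar v$ of $\Theta$ as fresh first-order variables. Let $\Theta'$ be obtained by replacing each literal $v$ by $Tv$ and each literal $\neg v$ by $Fv$. Put
\[
\beta^\dagger:=\exists\bar y\,\bar v\ \Big(\Theta'\wedge\bigwedge_j\big(Fs_j\vee\gamma_j^\dagger\big)\wedge\bigwedge_{p,q}\big(Fe_{pq}\vee u_p=u_q\big)\Big).
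\]
By induction, this is equivalent to $\ap\beta$ on models of $\pi_{T,F}$. Each $\gamma_j^\dagger$ occurs once, so $\phi^\dagger$ has polynomial size.

If $\phi$ and $\ap\phi$ differ on a structure, then by Lemma~\ref{lem:split} they differ on two disjoint copies of it. That structure has an expansion satisfying $\pi_{T,F}$. Hence $\phi$ and $\ap\phi$ are equivalent over $\cK$ iff
\[
\pi_{T,F}\wedge\big((\phi\wedge\neg\phi^\dagger)\vee(\phi^\dagger\wedge\neg\phi)\big)
\]
has no model in $\cK$. By Theorem~\ref{thm:sat}, this can be decided in $\twoexp$.

\emph{Lower bound.} We reduce from unsatisfiability for $\gnf$. Given a sentence $\psi$, let $k$ be the maximum of $2$ and the arities in $\psi$. With a fresh binary symbol $E$, put
\[
\phi:=\psi\wedge\exists x_0\dots x_k\bigwedge_{i\ne j}Ex_ix_j .
\]
If $\psi$ is unsatisfiable, then $\phi$ is equivalent to $\bot$. Otherwise take $k+1$ disjoint copies of a finite model of $\psi$, and interpret $E$ as a complete loopless graph on $k+1$ of the elements. This structure satisfies $\phi$. Any assignment that satisfies the $E$-atoms gives distinct values to $x_0,\dots,x_k$. So for any disjunct of $\ap\phi$ that it satisfied, $G_{J,\epsilon}$ would contain a clique of size $k+1$, contradicting narrowness. Thus $\ap\phi$ is false in the structure.
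\end{proof}

If $k$ is at least the number of variables of every block, then $\ap\phi$ is equivalent to $\phi$. So by trying each smaller value, we can compute in doubly exponential time the least admissible $k$ together with a rewriting of that width.

\section{Further applications}\label{sec:apps}

\subsection{Constraints and graph queries}

\begin{cor}\label{cor:constraints}
Let $\chi$ be a $\gnfp$ sentence of width at most $k$. Conditions (1)--(3) of Theorem~\ref{thm:main} remain equivalent, and decidable in $\twoexp$, when $\cK$ is the class of models of $\chi$ or the class of its finite models.
\end{cor}

\begin{proof}
By parts (1) and (2) of Proposition~\ref{prop:chain}, all the structures in the chain satisfy $\chi$ if $\fA$ does. So the proof of Theorem~\ref{thm:main} applies unchanged. For the upper bound, conjoin $\chi$ to the sentence tested for satisfiability.
\end{proof}

Symmetry and irreflexivity of a binary relation are $\gnf$ sentences of width $2$, so the corollary applies to undirected graphs with vertex colours. On finite graphs, $\equiv_k$ is indistinguishability by the $(k-1)$-dimensional Weisfeiler--Leman algorithm~\cite{CFI92,Hel96}. Hence the least dimension $d\ge1$ that determines a given $\gnfp$ property of graphs or vertices is computable, and $d+1$ is the least width, at least $2$, in which the property can be written in $\gnfp$. In particular, a $\gnfp$ property determined by colour refinement has a two-variable definition.

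\subsection{Datalog}

We consider Datalog programs whose rule heads have distinct variables and whose bodies may contain equalities. There is a goal predicate, of arity at most $k$, that occurs in no body. A program is \emph{frontier-guarded} if each rule for a non-goal predicate has an extensional or equality atom in its body containing all the head variables. This includes monadic Datalog, since we can add atoms $x=x$.

Given such a program $\Pi$, let $\ap\Pi$ replace each rule by all its narrow specializations. These are obtained by adding the equalities of an equivalence relation $\epsilon$ on the variables of the rule. We require that the graph on the $\epsilon$-classes, with a clique for the head and for each body atom, has tree-width less than $k$.

\begin{cor}\label{cor:datalog}
For a frontier-guarded program $\Pi$, the following are equivalent over finite structures, and it is decidable whether they hold:
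\begin{enumerate}
\item $\Pi$ is equivalent to a formula of $\Ck$;
\item $\Pi$ is equivalent to a Datalog program with at most $k$ variables in each rule;
\item $\Pi$ is equivalent to $\ap\Pi$.
\end{enumerate}
\end{cor}

\begin{proof}
Allow items to be components of simultaneous fixpoints whose bodies are guarding blocks. These can be eliminated without changing the width, by the Beki\v c principle~\cite{AN01}, so Proposition~\ref{prop:game} and Lemma~\ref{lem:width} still apply, apart from the time bound. Lemmas~\ref{lem:split} and~\ref{lem:tower} treat fixpoints by comparing stages, and the same comparison works for a tuple of relations. So Theorem~\ref{thm:main} holds for this normal form.

The rules for each non-goal predicate of $\Pi$ form a guarding block, and the goal rules form the outer block. In the approximation it suffices to use minimal sets $J$, which are rule bodies, and to leave the variables of the other rules unidentified. So the approximation is equivalent to $\ap\Pi$. Thus (1) implies (3), and (3) is decidable by Theorem~\ref{thm:sat}.

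For (3) implies (2), split each rule of $\ap\Pi$ along a tree decomposition as in Lemma~\ref{lem:width}, with a new intensional predicate for each node. That (2) implies (1) is standard~\cite{KV95}.
\end{proof}

The corollary fails for unrestricted Datalog. Consider the query ``there is a directed cycle''. On finite structures it says that there is an infinite walk, which is a $\gnfp$ sentence of width $2$, so it satisfies (1) for $k=2$. Suppose that a two-variable program defined it. Unfolding a derivation on the directed triangle would give a structure of tree-width at most $1$ that satisfies the query and maps homomorphically to the triangle. But such a structure has no directed cycle.

\section{Conclusions}\label{sec:conc}

We have shown that the variable minimization problem for $\gnf$ and $\gnfp$ is decidable, with the same complexity as satisfiability. We have also shown that unguarded negation, counting and infinitary connectives never reduce the number of variables these queries need.

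We assumed that $k$ is at least the arity of the signature, and we did not allow constants. Our argument also uses invariance once in every round of the chain, so it does not address \emph{separation}: deciding whether two disjoint $\gnfp$ queries are separated by a $k$-variable formula remains open. For the same reason, we do not know whether Corollary~\ref{cor:constraints} extends to constraints of width greater than $k$.

\begin{thebibliography}{99}

\bibitem{AN01} A.~Arnold and D.~Niwi\'nski. \emph{Rudiments of $\mu$-Calculus}. North-Holland, 2001.

\bibitem{ABD07} A.~Atserias, A.~Bulatov, and V.~Dalmau. On the power of $k$-consistency. In \emph{ICALP}, 2007.

\bibitem{BB12} V.~B\'ar\'any and M.~Boja\'nczyk. Finite satisfiability for guarded fixpoint logic. \emph{Information Processing Letters}, 112(10), 2012.

\bibitem{BGO14} V.~B\'ar\'any, G.~Gottlob, and M.~Otto. Querying the guarded fragment. \emph{Logical Methods in Computer Science}, 10(2), 2014.

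\bibitem{BtCS15} V.~B\'ar\'any, B.~ten Cate, and L.~Segoufin. Guarded negation. \emph{Journal of the ACM}, 62(3), 2015.

\bibitem{BLR14} P.~Barcel\'o, L.~Libkin, and M.~Romero. Efficient approximations of conjunctive queries. \emph{SIAM Journal on Computing}, 43(3), 2014.

\bibitem{BBV19} M.~Benedikt, P.~Bourhis, and M.~Vanden Boom. Definability and interpolation within decidable fixpoint logics. \emph{Logical Methods in Computer Science}, 15(3), 2019.

\bibitem{BC14} S.~Bova and H.~Chen. The complexity of width minimization for existential positive queries. In \emph{ICDT}, 2014.

\bibitem{BC19} S.~Bova and H.~Chen. How many variables are needed to express an existential positive query? \emph{Theory of Computing Systems}, 63, 2019.

\bibitem{CFI92} J.-Y.~Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica}, 12(4), 1992.

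\bibitem{CMT26} H.~Chen, F.~Mogavero, and S.~M.~Thompson. Tight width minimisation of self-join-free quantified conjunctive queries. arXiv:2611.20845, 2026.

\bibitem{DKV02} V.~Dalmau, P.~G.~Kolaitis, and M.~Y.~Vardi. Constraint satisfaction, bounded treewidth, and finite-variable logics. In \emph{CP}, 2002.

\bibitem{DR07} A.~Dawar and D.~Richerby. The power of counting logics on restricted classes of finite structures. In \emph{CSL}, 2007.

\bibitem{FM23} D.~Figueira and R.~Morvan. Approximation and semantic tree-width of conjunctive regular path queries. In \emph{ICDT}, 2023.

\bibitem{GGR24} A.~G\"obel, L.~A.~Goldberg, and M.~Roth. The Weisfeiler--Leman dimension of conjunctive queries. In \emph{PODS}, 2024.

\bibitem{Hel96} L.~Hella. Logical hierarchies in PTIME. \emph{Information and Computation}, 129(1), 1996.

\bibitem{KV95} P.~G.~Kolaitis and M.~Y.~Vardi. On the expressive power of Datalog: tools and a case study. \emph{Journal of Computer and System Sciences}, 51(1), 1995.

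\bibitem{Ott97} M.~Otto. \emph{Bounded Variable Logics and Counting}. Springer, 1997.

\bibitem{Ott12} M.~Otto. Highly acyclic groups, hypergraph covers, and the guarded fragment. \emph{Journal of the ACM}, 59(1), 2012.

\bibitem{ST93} P.~D.~Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{Journal of Combinatorial Theory, Series B}, 58(1), 1993.

\bibitem{Var95} M.~Y.~Vardi. On the complexity of bounded-variable queries. In \emph{PODS}, 1995.

\end{thebibliography}

\end{document}
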